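\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hphi}{{\hat\phi}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prescribing 2-Selmer Ranks by Descent via 2-Isogeny]
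{Prescribing 2-Selmer Ranks of Quadratic Twists by Descent via 2-Isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Klagsbrun: if an elliptic curve
$E$ over a number field $K$ has exactly one rational point of order two and no
cyclic 4-isogeny over $K(E[2])$, then every non-negative integer allowed by
parity is the 2-Selmer rank of $\gg X/\log X$ twists of $E$ by quadratic
extensions whose conductor has norm less than $X$. We construct the twists in one
step, so that the Selmer group of the dual 2-isogeny is as small as possible.
Their 2-Selmer rank is then given by Cassels' product formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Klagsbrun's theorem on the 2-Selmer ranks of the
quadratic twists of an elliptic curve with one rational point of order two. For an
elliptic curve $E$ over a number field $K$, the \textbf{2-Selmer rank} is
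$$d_2(E/K)=\dim \Sel_2(E/K)-\dim E(K)[2].$$
All dimensions in this paper are over $\mathbb{F}_2$. We write $E^F$ for the twist
of $E$ by a quadratic extension $F/K$, and say that $E$ has \textbf{constant
2-Selmer parity} if $d_2(E^F/K)-d_2(E/K)$ is even for every $F$.

\begin{definition}
For an integer $r\ge 0$ and a real number $X>0$, let $N_r(E,X)$ be the number of
quadratic extensions $F/K$ with $d_2(E^F/K)=r$ and $\Nm\ff(F/K)<X$. Here $\Nm$ is
the absolute norm and $\ff$ denotes the finite part of the conductor.
\end{definition}

Mazur and Rubin \cite{MR} obtained lower bounds for $N_r(E,X)$ for curves without
rational 2-torsion. Klagsbrun extended their method to prove the following
\cite[Theorem 1.1]{Kla}.

\begin{theorem}[Klagsbrun]\label{main}
Suppose that $K$ is a number field and that $E/K$ is an elliptic curve with
$E(K)[2]\simeq\Zt$ and with no cyclic 4-isogeny defined over $K(E[2])$. Let
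$r\ge0$ be an integer. If $r\equiv d_2(E/K)\pmod 2$, or if $E$ does not have
constant 2-Selmer parity, then
$$N_r(E,X)\gg \frac{X}{\log X}\qquad\text{as } X\to\infty.$$
\end{theorem}

The proof in \cite{Kla} follows the 2-Selmer group along a chain of twists, using
Kramer's parity formula and the Mazur--Rubin comparison of local conditions in
$H^1(K_v,E[2])$. It has four constructions. One shrinks the Selmer group of the
2-isogeny $\phi:E\to E'$, one lowers the 2-Selmer rank, and one raises it. These
three are iterated, and the fourth preserves the rank and supplies the count.
Yu \cite{Yu} later showed that the rank can be raised by two for any elliptic
curve. Smith \cite[Theorem 2.14 and \S3.1]{Smi} has proved much more about the
curves in Theorem \ref{main}: by a long analytic argument he finds the
distribution of the $2^\infty$-Selmer groups in a positive proportion of their
twists.

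The proof given here has one construction, the same for every $r$, and it never
compares the 2-Selmer groups of two curves. If the Selmer group of the dual isogeny
$\hphi$ is generated by the rational 2-torsion point, then the 2-Selmer rank equals
$\dim\Sel_\phi-\dim\Sel_\hphi$, which by Cassels' formula is a sum of local terms.
We twist by one set of primes that makes $\Sel_\hphi$ this small and makes the sum
equal to $r$. A last prime, which affects neither $\Sel_\phi$ nor $\Sel_\hphi$, is
free to run through a ray class, and this gives the count. Beyond the classical
facts on 2-isogenies in Theorem \ref{cassels}, we need only Hilbert reciprocity
and the Chebotarev theorem for abelian extensions.

Several ingredients come from earlier work. Controlling $\Sel_\phi$ and Cassels'
formula through the splitting of primes in $K(E[2])$ and $K(E'[2])$ is an idea
from \cite{Kla}, which also contains Lemmas \ref{indep} and \ref{local}; we prove
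both below. Closest in viewpoint is the work of Kane and Klagsbrun \cite{KK}, who
use random matrices and analytic estimates to find the joint distribution of
$\Sel_\phi$ and $\Sel_\hphi$ over $\Q$. Twists with minimal $\Sel_\hphi$ occur
there with positive probability, and the primes inert in both fields drop out of
their matrices. Such primes are also used over $\Q$ by Zhai \cite{Zha}. Killing a
dual Selmer group with auxiliary primes is a device familiar from Wiles \cite{Wil}.

\subsection{Layout}
Section \ref{secsel} recalls descent via 2-isogeny and computes the local
conditions of a twist. In Section \ref{sectwist} we choose the auxiliary primes and
find the 2-Selmer rank of the twists ramified at them. Section \ref{secproof} shows
that such twists exist and counts them.

\section{The $\phi$-Selmer Group and Its Dual}\label{secsel}

\subsection{Background}
From now on $E$ satisfies the hypotheses of Theorem \ref{main}. Choose models
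$$E: y^2=x(x^2+Ax+B),\qquad E': y^2=x(x^2-2Ax+D),\qquad D=A^2-4B,$$
with $A,B\in\mathcal{O}_K$. The 2-isogeny $\phi:E\to E'$ and its dual $\hphi$ both
have kernel generated by $(0,0)$. The two quadratic factors have discriminants $D$
and $16B$, so $K(E[2])=K(\sqrt D)$ and $K(E'[2])=K(\sqrt B)$.

\begin{lemma}\label{indep}
None of $B$, $D$ and $BD$ is a square in $K$.
\end{lemma}
\begin{proof}
As $E(K)[2]\simeq\Zt$, the element $D$ is not a square. If $B$ or $BD$ were a
square, then $E'$ would have a point $T$ of order two defined over $K(\sqrt D)$ and
lying outside $\ker\hphi=\phi(E[2])$. The subgroup $\phi^{-1}(\langle T\rangle)$
would be defined over $K(E[2])$, of order four, and different from $E[2]$. It would
therefore be the kernel of a cyclic 4-isogeny.
\end{proof}

For a place $v$ of $K$, put $H_v=K_v^\times/(K_v^\times)^2$. The Hilbert symbol
$(\ ,\ )_v$ is a non-degenerate pairing on $H_v$, and Hilbert reciprocity says that
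$\prod_v(a,b)_v=1$ for $a,b\in K^\times$. For a prime $\fp\nmid2$, the group $H_\fp$
has order four, and the classes of units form a subgroup $U_\fp$ of order two. If
$u$ is a unit at such a prime, then $(u,x)_\fp=\leg{u}{\fp}^{\ord_\fp x}$. In
particular, $U_\fp$ is its own orthogonal complement.

For $d\in K^\times$, the twists $E^d$ and $E'^d$ by $K(\sqrt d)$ are obtained by
replacing $(A,B,D)$ with $(dA,d^2B,d^2D)$. The Kummer maps $E'^d(K_v)\to H_v$ and
$E^d(K_v)\to H_v$ attached to $\phi$ and $\hphi$ are homomorphisms that send $(x,y)$
to $x$ when $x\neq0$. They send $(0,0)$ to $D$ and to $B$ respectively
\cite[\S X.4]{Sil}. Call their images $W_v(d)$ and $W'_v(d)$. The Selmer groups of
the two isogenies are the finite groups
\begin{align*}
\Sel_\phi(E^d/K)&=\{a\in K^\times/(K^\times)^2: a\in W_v(d)\text{ for all }v\},\\
\Sel_\hphi(E'^d/K)&=\{b\in K^\times/(K^\times)^2: b\in W'_v(d)\text{ for all }v\}.
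\end{align*}
The first contains $D$ and the second contains $B$. We set
$$t(d)=\dim\Sel_\phi(E^d/K)-\dim\Sel_\hphi(E'^d/K).$$

\subsection{Duality}
The following classical facts hold for any curve with exactly one rational point of
order two. Each concerns a single curve and its 2-isogenous partner.

\begin{theorem}[Cassels, Tate]\label{cassels}
Let $d\in K^\times$.
\begin{enumerate}[(i)]
\item The groups $W_v(d)$ and $W'_v(d)$ are orthogonal under the Hilbert symbol.
Both equal $U_v$ if $v\nmid 2\infty$ and $E^d$ has good reduction at $v$.
\item We have $t(d)=\sum_v\big(\dim W_v(d)-1\big)$, the sum being over all places
of $K$.
\item There is an exact sequence
$$0\to\langle D\rangle\to\Sel_\phi(E^d/K)\to\Sel_2(E^d/K)\to\Sel_\hphi(E'^d/K).$$
The last map sends the class of $(0,0)\in E^d(K)$ to $B$, and its cokernel has even
dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), see \cite[(7.15) and Lemma 4.1]{Cas}. Part (ii) is Cassels' product formula
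\cite[Theorem 1.1, (1.22), (3.4)]{Cas}. The sequence in (iii) comes from
$0\to\ker\phi\to E^d[2]\to\ker\hphi\to0$ and is compatible with the Kummer maps. The
cokernel has even dimension because the Cassels--Tate pairing induces a
non-degenerate alternating form on it. See \cite[Theorem 2.1(i) and the proof of
Lemma 2.2]{Fis} for the pairing and the sequence.
\end{proof}

\begin{corollary}\label{rank}
We have $d_2(E^d/K)\equiv t(d)\pmod 2$. If $\Sel_\hphi(E'^d/K)=\langle B\rangle$,
then $d_2(E^d/K)=t(d)$.
\end{corollary}
\begin{proof}
If $e$ is the dimension of the cokernel in Theorem \ref{cassels}(iii), then
$$d_2(E^d/K)=\dim\Sel_\phi(E^d/K)+\dim\Sel_\hphi(E'^d/K)-e-2.$$
The congruence follows because $e$ is even. If $\Sel_\hphi(E'^d/K)=\langle B\rangle$,
then this group has dimension one and $e=0$, which gives the equality.
\end{proof}

\subsection{Local Conditions of a Twist}
Let $\Sigma$ be the set of places dividing $2BD\infty$. The curve $E$ has good
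reduction at every $\fp\notin\Sigma$, so $W_\fp(1)=W'_\fp(1)=U_\fp$ for these primes.

\begin{definition}
The \textbf{type} of a prime $\fp\notin\Sigma$ is the pair of signs
$\left(\leg{D}{\fp},\leg{B}{\fp}\right)$.
\end{definition}

By Lemma \ref{indep} and the Chebotarev theorem, there are infinitely many primes of
each type.

\begin{lemma}\label{local}
If $\fp\notin\Sigma$ and $\ord_\fp d$ is odd, then
$$\big(W_\fp(d),\,W'_\fp(d)\big)=
\begin{cases}
(1,\,H_\fp)&\text{if $\fp$ has type }(+,-),\\
(H_\fp,\,1)&\text{if $\fp$ has type }(-,+),\\
(U_\fp,\,U_\fp)&\text{if $\fp$ has type }(-,-).
\end{cases}$$
\end{lemma}
\begin{proof}
For type $(+,-)$, the polynomial $x^2+Ax+B$ has a root $\theta\in K_\fp$, which is a
unit because $B$ is. The points $(0,0)$ and $(d\theta,0)$ of $E^d(K_\fp)$ show that
$W'_\fp(d)$ contains the non-square unit $B$ and the element $d\theta$ of odd
valuation. Hence $W'_\fp(d)=H_\fp$, and orthogonality forces $W_\fp(d)=1$. For type
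$(-,+)$, apply the same argument to $E'^d$ and $x^2-2Ax+D$. For type $(-,-)$, each of
$D\in W_\fp(d)$ and $B\in W'_\fp(d)$ generates $U_\fp$. So both groups contain
$U_\fp$, and by orthogonality both are contained in it.
\end{proof}

\section{Twisting to Prescribe Selmer Rank}\label{sectwist}

Fix an integer $r\ge0$, and write
$$\dim\Sel_\phi(E/K)=m+1,\qquad \dim\Sel_\hphi(E'/K)=n+1,$$
so that $m,n\ge 0$ and $t(1)=m-n$.

\begin{lemma}\label{primes}
There are a set $P$ of $m$ primes of type $(+,-)$ and a set $Q$ of $n+r$ primes of
type $(-,+)$ such that
\begin{enumerate}[(a)]
\item the map $\Sel_\phi(E/K)\to\prod_{\fp\in P}U_\fp$ is surjective, and
\item the map $\Sel_\hphi(E'/K)\to\prod_{\fq\in Q}U_\fq$ has kernel $\langle B\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in\Sel_\phi(E/K)$ lie outside $\langle D\rangle$. Neither $a$ nor $B$ is a
square in $K(\sqrt D)$. A group is never the union of two proper subgroups, so some
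element of $\Gal(K(\sqrt D,\sqrt B,\sqrt a)/K(\sqrt D))$ negates both $\sqrt B$ and
$\sqrt a$. By the Chebotarev theorem, $a$ is a non-square at some prime of type
$(+,-)$.

Thus the characters $a\mapsto\leg{a}{\fp}$ of $\Sel_\phi(E/K)/\langle D\rangle$, for
$\fp$ of type $(+,-)$, have trivial common kernel, and so they span the dual space.
Any $m$ primes whose characters form a basis give a set $P$ satisfying (a).
Exchanging the roles of $B$ and $D$ gives $n$ primes of type $(-,+)$ whose characters
form a basis of the dual of $\Sel_\hphi(E'/K)/\langle B\rangle$. These primes and any
$r$ further primes of type $(-,+)$ form a set $Q$ satisfying (b).
\end{proof}

Fix such sets $P$ and $Q$.

\begin{proposition}\label{twist}
Let $d\in K^\times$ be a square at every place of $\Sigma$ and have odd valuation at
every prime of $P\cup Q$. Suppose that all other primes where $d$ has odd valuation
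are of type $(-,-)$. Then $\Sel_\hphi(E'^d/K)=\langle B\rangle$ and $d_2(E^d/K)=r$.
\end{proposition}
\begin{proof}
First note that
\begin{equation}\label{same}
W_v(d)=W_v(1)\quad\text{and}\quad W'_v(d)=W'_v(1)\qquad\text{for all }v\notin P\cup Q.
\end{equation}
For $v\in\Sigma$ this holds because $d$ is a square in $K_v$. For the other $v$, all
four groups equal $U_v$, by good reduction if $\ord_v d$ is even and by Lemma
\ref{local} if it is odd.

Let $b\in\Sel_\hphi(E'^d/K)$. By Lemma \ref{local}, $b$ is a square at every prime of
$Q$. Together with \eqref{same}, this shows that $b\in W'_v(1)$ for all $v\notin P$.
Now let $\fp\in P$. By Lemma \ref{primes}(a), some $a\in\Sel_\phi(E/K)$ generates
$U_\fp$ and is a square at the other primes of $P$. The symbol $(a,b)_v$ is trivial
at those other primes, and it is trivial for $v\notin P$ because $W_v(1)$ and
$W'_v(1)$ are orthogonal. Hilbert reciprocity gives $(a,b)_\fp=1$, so
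$b\in U_\fp=W'_\fp(1)$. Therefore $b\in\Sel_\hphi(E'/K)$. Since $b$ is a square at
every prime of $Q$, Lemma \ref{primes}(b) gives $b\in\langle B\rangle$.

This proves that $\Sel_\hphi(E'^d/K)=\langle B\rangle$, so $d_2(E^d/K)=t(d)$ by
Corollary \ref{rank}. By Lemma \ref{local} and \eqref{same}, the difference
$\dim W_v(d)-\dim W_v(1)$ is $-1$ on $P$, is $+1$ on $Q$, and is $0$ elsewhere.
Theorem \ref{cassels}(ii) now gives
\[
t(d)=t(1)-|P|+|Q|=(m-n)-m+(n+r)=r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

It remains to produce many $d$ as in Proposition \ref{twist}. This is the only place
where the parity of $r$ matters.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $r\equiv d_2(E/K)\pmod2$. Choose a modulus $\fm$, divisible by
exactly the non-complex places of $\Sigma$, such that every $\alpha\in K^\times$ with
$\alpha\equiv1\pmod{\fm}$ is a square at all places of $\Sigma$. Extend the residue
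symbols, and hence the type, multiplicatively to fractional ideals prime to $\Sigma$.
For $\alpha\equiv 1\pmod\fm$, Hilbert reciprocity gives
$$\leg{D}{(\alpha)}=\prod_{v\notin\Sigma}(D,\alpha)_v=\prod_{v\in\Sigma}(D,\alpha)_v=1,$$
and likewise for $B$. So the type of an ideal depends only on its ray class modulo
$\fm$.

The product of the primes in $P\cup Q$ has type $((-1)^{n+r},(-1)^m)$. These two
signs agree, since $r\equiv t(1)=m-n\pmod 2$ by Corollary \ref{rank}. Let $\fa$ be
this product if $m$ is odd, and this product times one prime of type $(-,-)$ if $m$
is even. In both cases $\fa$ is a squarefree ideal of type $(-,-)$.

Let $\fl\nmid\fa$ be any prime in the ray class of $\fa^{-1}$. Then $\fl$ has type
$(-,-)$, and $\fa\fl=(d)$ for some $d\equiv1\pmod\fm$. Proposition \ref{twist} shows
that $d_2(E^d/K)=r$. The extension $K(\sqrt d)/K$ splits at the places of $\Sigma$,
which include those above $2$, so its conductor is $\fa\fl$. In particular, different
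primes $\fl$ give different extensions. By the Chebotarev theorem for the ray class
field, there are $\gg X/\log X$ such primes with $\Nm\fl<X/\Nm\fa$. Hence
$N_r(E,X)\gg X/\log X$.

Now suppose that $r\not\equiv d_2(E/K)\pmod 2$ and that $E$ does not have constant
2-Selmer parity. Then $r\equiv d_2(E^c/K)\pmod2$ for some $c\in K^\times$. Twisting
changes the Galois action on torsion only by signs, so $E^c$ also satisfies the
hypotheses of the theorem, and the first case applies to it. We have
$(E^c)^d=E^{cd}$, multiplication by $c$ permutes the square classes, and
$\ff(K(\sqrt{cd})/K)$ divides $\ff(K(\sqrt c)/K)\,\ff(K(\sqrt d)/K)$. Discarding the
one class $d$ for which $cd$ is a square, we get
\[
N_r(E,X)\ \ge\ N_r\!\left(E^c,\frac{X}{\Nm\ff(K(\sqrt c)/K)}\right)-1
\ \gg\ \frac{X}{\log X}.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on 4-isogenies enters only through Lemma \ref{indep}. When $BD$ is a
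square there are no primes of type $(+,-)$ or $(-,+)$, and the conclusion of Theorem
\ref{main} can fail \cite{KlaB}. The separate results of \cite{Kla} for such curves
are not treated here.
\end{remark}

\end{document}
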